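# A Magnus expansion proof that Koschorke's higher μ-invariants determine κ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koschorke proved that the higher μ-invariants of a κ-Brunnian link map in $S^n\times\mathbb R^{m-n}$ determine its based κ-invariant when $p_1+\dots+p_r\le r(m-2)$. We give a short proof for all $n\ge1$, torsion included. The Hopf invariants that define the μ-invariants are coefficients of a single multiplicative power series. Evaluating them then reduces to expanding a commutator and a conjugate.

## 1. The theorem, and what is new

### Hopf invariants

Let $a\ge1$ and
$$W=S^{q_0}\vee S^{q_1}\vee\dots\vee S^{q_a},\qquad q_0=n\ge1,\quad q_1,\dots,q_a\ge2 .$$
Put $d_j=q_j-1$ and $N=d_1+\dots+d_a$. For $1\le j\le a$, let $\varepsilon_j:W\to W$ collapse the $j$-th sphere and fix the others. For $k\ge2$, the *reduced group* is
$$\pi'_k(W)=\bigcap_{j=1}^a\ker\varepsilon_{j*}\subset\pi_k(W).$$

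For a word $w=j_1\cdots j_l$ in the letters $0,\dots,a$, put $|w|=\sum_i d_{j_i}$. Call $w$ *admissible* if it contains each of $1,\dots,a$ exactly once and ends in $a$. The letter $0$ may occur any number of times.

Choose distinct points $v_i\in S^{q_{j_i}}\setminus\{*\}$. If $n=1$, take those on the circle in increasing order. A generic map $u:S^k\to W$ gives a framed link with components $L_i=u^{-1}(v_i)\subset\mathbb R^{k-1}\times\mathbb R$. The *Hopf invariant* $h_w(u)\in\pi^S_{k-1-|w|}$ is the framed bordism class of the overcrossing locus
$$\{(y,t_1,\dots,t_l):\ t_1<\dots<t_l,\ \ (y,t_i)\in L_i\text{ for all }i\}.\tag{1}$$
Let $H(u)$ be the family of the $h_w(u)$ with $w$ admissible.

These are Koschorke's invariants $H_{s,\gamma}$ ([K1, §3], [K3, 2.6–2.8]), up to fixed signs that play no role. He produces the $s$ points on $S^n$ by pinching. He records $w$ as an $s$-monotone permutation $\gamma$, with $j_i=\max(\gamma(i)-s,0)$ for $i<l$.

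### Link maps

Let $r\ge2$, $m\ge3$, $1\le n<m$ and $p_1,\dots,p_r\ge1$. Put $M=S^n\times\mathbb R^{m-n}$ and $|p|=\sum p_i$. Let $C_r(M)$ be the space of ordered $r$-tuples of distinct points, based at $(z_1,\dots,z_r)$.

A *based link map* $f$ consists of maps $f_i:(S^{p_i},*)\to(M,z_i)$ with pairwise disjoint images. Its invariant $\kappa^b(f)$ is the based homotopy class of
$$\hat f=f_1\times\dots\times f_r:\ Q=S^{p_1}\times\dots\times S^{p_r}\longrightarrow C_r(M).$$
It is *κ-Brunnian* if $\hat f$ is nullhomotopic on the complement of a point.

Take $a=r-1$ and $q_1=\dots=q_a=m-1$. Then $W\simeq M\setminus\{z_1,\dots,z_a\}$, which lies in $C_r(M)$ as the set of positions of the last point. For κ-Brunnian $f$ there is a unique $\kappa'(f)\in\pi'_{|p|}(W)$ such that $\kappa^b(f)$ is the composite
$$Q\xrightarrow{\ \text{collapse}\ }S^{|p|}\xrightarrow{\ \kappa'(f)\ }W\longrightarrow C_r(M).$$
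This comes from [K2], and we reprove it in §5. The *higher μ-invariants* are
$$\mu^{(s)}(f)=\big(h_w(\kappa'(f))\big)_{w\text{ admissible with }s\text{ zeros}},\qquad s\ge0.$$
The first term ignores the sphere $S^n$ and is the invariant $\mu_M(f)$ of [K2].

**Theorem A** (Koschorke [K3, Theorem 3.5]). *Suppose $|p|\le r(m-2)$. Two based κ-Brunnian link maps $f,g$ into $M$ satisfy $\kappa^b(f)=\kappa^b(g)$ if and only if $\mu^{(s)}(f)=\mu^{(s)}(g)$ for all $s\ge0$.*

Its substance is the following statement about wedges.

**Theorem B.** *If $2\le k\le N+\min(d_1,\dots,d_a)$, then $H$ is injective on $\pi'_k(W)$.*

### Previous work

The only earlier proof of these theorems that I know is Koschorke's [K3, §2]. It consists of two separate geometric computations.

- For $n\ge2$, he evaluates $H$ on Whitehead products by fibrewise iterated intersections of nullbordisms, extending the proof of [K1, Theorem 3.1]. He then counts basic products and changes basis.
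- For $n=1$, he compares $H$ with a second family of Hopf invariants defined on the universal cover. This requires an analysis of nested nullbordisms, a binomial recursion, a determinant and an induction on $r$.

For wedges without the distinguished sphere $S^n$, Munson [Mu] generalizes [K1, Theorem 3.1] using Johnson's computation of the derivatives of the identity functor. Rational and real Hopf invariants are evaluated on Whitehead products in [SW] and [KKM], but those invariants do not detect torsion.

### What is new

The new contribution is the proof. One product formula (Lemma 1) replaces both geometric computations, and it gives one evaluation formula, (5), for every $n$. The proof of Theorem A uses no nullbordisms, auxiliary invariants, basic products or determinants, and no result of [K1], [K2] or [K3].

The ingredients are classical. The description of Hopf invariants by ordered suspension coordinates and the Cartan formula go back to Boardman and Steer [BS]; see [KS] for the geometry. We assemble the invariants as in the Magnus expansion and Chen's iterated integrals [Ch]. The square-zero commutator calculation is familiar from F. Cohen's work [Co]. The Jacobi rewriting and the dimension count in Lemma 3 also occur in [K3].

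We use the Pontryagin–Thom construction, the Fadell–Neuwirth fibration [FN], and the following textbook facts (see [Wh]).

**(H)** *The generation part of Hilton's theorem* [Hi]. If $Y$ is a wedge of spheres of dimension at least 2, then $\pi_k(Y)$ is generated by composites $P\circ\theta$. Here $P\in\pi_{b+1}(Y)$ is an iterated Whitehead product of one or more inclusions of the spheres, and $\theta\in\pi_k(S^{b+1})$. Infinite wedges are covered by compactness.

**(F)** *Freudenthal's theorem.* If $2\le k\le2b$, then $E:\pi_{k-1}(S^b)\to\pi_k(S^{b+1})$ is onto and $E^\infty:\pi_k(S^{b+1})\to\pi^S_{k-1-b}$ is bijective.

**(S)** Under $\pi_{d+1}(W)=\pi_d(\Omega W)$, the action of $\pi_1(W)$ becomes conjugation. The Whitehead product becomes, up to sign, the Samelson product $\langle\alpha,\beta\rangle$, whose pullback to $S^d\times S^{d'}$ is the pointwise commutator. In positive degrees this product is bilinear, graded antisymmetric, and satisfies the graded Jacobi identity.

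**(P)** The attaching map of the top cell of a product of spheres has trivial suspension. By the Puppe sequence, collapsing onto that cell therefore induces an injection on based homotopy classes of maps into any space, and on stable cohomotopy.

## 2. The Hopf invariants form a multiplicative series

Write $I=[0,1]$ and $S^{q_j}=S^{d_j}\wedge(I/\partial I)$. For any word $w=j_1\cdots j_l$, put
$$S_w=S^{q_{j_1}}\wedge\dots\wedge S^{q_{j_l}}.$$
Choose disjoint closed intervals $J_1<\dots<J_l$ in $I$. Let $\varphi_i:W\to S^{q_{j_i}}$ stretch the band $S^{d_{j_i}}\times J_i$ of the $j_i$-th sphere linearly over that sphere, and send everything else to $*$. At each point of $W$, at most one $\varphi_i$ differs from $*$.

For a finite complex $X$ and a map $F:X\to\Omega W$, define $h_w(F):X_+\wedge(I^l/\partial I^l)\to S_w$ by
$$(y,t_1,\dots,t_l)\longmapsto
\begin{cases}\varphi_1\big(F(y)(t_1)\big)\wedge\dots\wedge\varphi_l\big(F(y)(t_l)\big)&\text{if }t_1\le\dots\le t_l,\\ *&\text{otherwise.}\end{cases}\tag{2}$$
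The first expression is $*$ whenever some $t_i=t_{i+1}$ or some $t_i\in\{0,1\}$, so the map is well defined and continuous. The choices of intervals form a convex set. Hence the stable class $h_w(F)\in\{X_+\wedge S^l,S_w\}$ depends only on the free homotopy class of $F$.

Suppose $F$ is adjoint to $u:S^k\to W$, and take $v_i$ inside the $i$-th band. The preimage of $\varphi_1(v_1)\wedge\dots\wedge\varphi_l(v_l)$ under (2) is exactly the locus (1), with the framing induced by those of the $L_i$. By Pontryagin–Thom, the two meanings of $h_w$ agree.

Now let
$$R(X)=\prod_w\{X_+\wedge S^{l(w)},S_w\},$$
where $w$ runs over all words and $l(w)$ is the length. This is an associative ring with product
$$(AB)_w=\sum_{w=w'w''}A_{w'}\cdot B_{w''},\qquad (A_{w'}\cdot B_{w''})(y,t',t'')=A_{w'}(y,t')\wedge B_{w''}(y,t'').$$
Its unit is the collapse $X_+\to S^0$, placed at the empty word. Put $h(F)=(h_w(F))_w\in R(X)$. This series has constant term 1 and is natural in $X$.

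**Lemma 1.** *The map $h:[X,\Omega W]\to R(X)^\times$ is a group homomorphism.*

*Proof.* The constant loop gives 1. For a concatenation $FG$, the map (2) is $*$ whenever some $t_i=\frac12$. Its stable class is therefore the sum of its restrictions to the $2^l$ half-size subcubes of $I^l$.

Since the $t_i$ are ordered, only the subcubes $[0,\frac12]^i\times[\frac12,1]^{l-i}$, for $0\le i\le l$, contribute. After rescaling, the restriction to the $i$-th of these is $h_{j_1\cdots j_i}(F)\cdot h_{j_{i+1}\cdots j_l}(G)$. Thus $h(FG)=h(F)h(G)$. ∎

Call a series in $R(S^d)$ *reduced* if its coefficients factor through $S^d_+\to S^d$. For $\beta\in\pi_d(\Omega W)$, the series $\bar h(\beta)=h(\beta)-1$ is reduced. For $d\ge1$ the diagonal $S^d\to S^d\wedge S^d$ is nullhomotopic, which gives the following rule.

> $(\ast)$ A product vanishes if two of its factors are pulled back from reduced series along the same map $X\to S^d$, with $d\ge1$.

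In particular, Lemma 1 shows that $\bar h$ is additive on $\pi_d(\Omega W)$ for $d\ge1$.

Reduced series on $S^d$ and $S^{d'}$ also have an external product on $S^d\wedge S^{d'}$, defined by smashing coefficients in the same way. We write it by juxtaposition too. Elements of $R(\mathrm{pt})$ count as reduced series on $S^0$.

**Values on the spheres.** Let $\iota_j:S^{d_j}\to\Omega W$ be adjoint to the $j$-th inclusion. Let $x_j$ be the series whose only nonzero coefficient is the identity of $S^{d_j}\wedge S^1$, at the one-letter word $j$.

For $F=\iota_j$, the map (2) is constant unless $w=j^l$. For $w=j^l$, it is the diagonal $S^{d_j}\to(S^{d_j})^{\wedge l}$ smashed with the degree-one map that stretches $J_1\times\dots\times J_l$ over $I^l$. This diagonal is null if $d_j\ge1$ and $l\ge2$, and is the identity if $d_j=0$. Writing $\tau$ for the loop around the circle when $n=1$, we obtain
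$$h(\iota_j)=1+x_j\quad(d_j\ge1),\qquad h(\tau)=1+x_0+x_0^2+\dots=(1-x_0)^{-1}.\tag{3}$$

Write $A\equiv B$ if $A$ and $B$ agree at all words ending in $a$. This relation is preserved under left multiplication by any series not involving the letter $a$.

**Lemma 2.** *Let $\beta\in\pi_d(\Omega W)$ with $d\ge1$.*

1. *If $j<a$ and $d_j\ge1$, then $\bar h(\langle\iota_j,\beta\rangle)\equiv x_j\,\bar h(\beta)$.*
2. *If $n=1$ and $g\in\mathbb Z$, then $\bar h(\tau^g\beta\tau^{-g})\equiv(1-x_0)^{-g}\,\bar h(\beta)$.*

*Proof.* For the first claim, let $A$ and $B$ be the pullbacks of $x_j$ and $\bar h(\beta)$ to $S^{d_j}\times S^d$. By Lemma 1 and $(\ast)$, the series of the commutator is
$$(1+A)(1+B)(1-A)(1-B)=1+AB-BA.\tag{4}$$
Every word of $BA$ ends in $j$, so $BA\equiv0$. By (P), the resulting congruence descends to $S^{d_j}\wedge S^d$.

For the second claim, Lemma 1 and (3) give
$$\bar h(\tau^g\beta\tau^{-g})=(1-x_0)^{-g}\,\bar h(\beta)\,(1-x_0)^g.$$
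Only the constant term of the last factor contributes to words ending in $a$. ∎

## 3. Generators of the reduced group

Put $\mathrm{ad}(v)=\langle v,-\rangle$ and $\mathrm{ad}_j=\mathrm{ad}(\iota_j)$. Define an operator $D$, a series $T$ and a set $\Lambda$ of exponents as follows.

| | $D\beta$ | $T$ | $\Lambda$ |
|---|---|---|---|
| $n\ge2$ | $\langle\iota_0,\beta\rangle$ | $x_0$ | $\mathbb Z_{\ge0}$ |
| $n=1$ | $\tau\beta\tau^{-1}$ | $(1-x_0)^{-1}$ | $\mathbb Z$ |

For a permutation $\sigma$ of $\{1,\dots,a-1\}$ and $e\in\Lambda^a$, define the *comb*
$$c_{\sigma,e}=D^{e_1}\,\mathrm{ad}_{\sigma(1)}\,D^{e_2}\cdots\mathrm{ad}_{\sigma(a-1)}\,D^{e_a}\,\iota_a\ \in\ \pi_{b(e)}(\Omega W),$$
where $b(e)=N+(n-1)\sum e_i\ge N$. Repeated use of Lemma 2 gives, for every $n$,
$$\bar h(c_{\sigma,e})\ \equiv\ T^{e_1}x_{\sigma(1)}T^{e_2}\cdots x_{\sigma(a-1)}T^{e_a}x_a.\tag{5}$$

**Lemma 3.** *In the range of Theorem B, the adjoint of every $u\in\pi'_k(W)$ is a finite sum $\sum c_{\sigma,e}\circ\alpha_{\sigma,e}$ with $\alpha_{\sigma,e}\in\pi_{k-1}(S^{b(e)})$.*

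*Proof.* The universal cover of $W$ is homotopy equivalent to a wedge of spheres of dimension at least 2. If $n\ge2$, it is $W$ itself, and the spheres represent $\iota_0,\dots,\iota_a$. If $n=1$, it is a line with spheres attached at the integers, and these represent $D^g\iota_j$ for $g\in\mathbb Z$ and $1\le j\le a$. Call these classes *generators*. For $j\ge1$, say that the generator $\iota_j$, or its translate $D^g\iota_j$ when $n=1$, has *colour* $j$.

By (H), $u$ is a sum of terms $P\circ\theta$, where $P\in\pi_{b+1}(W)$ is an iterated Whitehead product of generators. The operator $\prod_{j=1}^a(1-\varepsilon_{j*})$ fixes $u$. It fixes each term containing every colour and kills the other terms. So we may assume that each $P$ contains every colour.

If $P$ repeats a colour $j$, then $b+1>N+d_j\ge k$, so $\theta=0$. Thus we may assume that each colour occurs exactly once. Since $k\le2N\le2b$, (F) gives $\theta=E\alpha$. The adjoint of $P\circ\theta$ is then $\pm P'\circ\alpha$, where $P'$ is the corresponding Samelson product.

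By antisymmetry, $P'=\pm\mathrm{ad}(v_1)\cdots\mathrm{ad}(v_\nu)\,v$, where $v$ is its generator of colour $a$ and the $v_i$ are brackets of its other generators. The Jacobi identity
$$\mathrm{ad}\langle v',v''\rangle=\pm\,\mathrm{ad}(v')\,\mathrm{ad}(v'')\pm\mathrm{ad}(v'')\,\mathrm{ad}(v')$$
turns this into an integer combination of such expressions in which all $v_i$ are generators. These expressions are combs. For $n=1$, this uses $\mathrm{ad}(D^g\iota_j)=D^g\,\mathrm{ad}_j\,D^{-g}$.

Finally, $c\circ\alpha$ is additive in $\alpha$, and also in $c$ because $\Omega W$ is an H-space. We can therefore collect terms. ∎

## 4. Proof of Theorem B

The admissible words are exactly
$$w(\sigma,\mathbf s)=0^{s_1}\,\sigma(1)\,0^{s_2}\cdots\sigma(a-1)\,0^{s_a}\,a,\qquad\mathbf s\in\mathbb Z_{\ge0}^a.$$
For $w=j_1\cdots j_l$, the only nonzero coefficient of $x_{j_1}\cdots x_{j_l}$ is a homeomorphism $S^{|w|}\wedge S^l\to S_w$ that permutes coordinates. We use it to identify $\{S^{k-1}\wedge S^l,S_w\}$ with $\pi^S_{k-1-|w|}$. This fixes all signs.

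Suppose $u\in\pi'_k(W)$ and $H(u)=0$. Write $u$ as in Lemma 3, and put $\lambda_{\sigma,e}=E^\infty\alpha_{\sigma,e}$. Additivity, naturality and (5) give
$$\bar h(u)\equiv\sum_{\sigma,e}\big(T^{e_1}x_{\sigma(1)}\cdots x_{\sigma(a-1)}T^{e_a}x_a\big)\circ\lambda_{\sigma,e}.\tag{6}$$
We claim that every $\lambda_{\sigma,e}$ vanishes.

If $n\ge2$, then (6) says that $\lambda_{\sigma,e}=h_{w(\sigma,e)}(u)=0$.

If $n=1$, all $\lambda_{\sigma,e}$ lie in $G=\pi^S_{k-1-N}$. For each $\sigma$, (6) says that
$$\sum_e\lambda_{\sigma,e}\prod_{i=1}^a(1-\xi_i)^{-e_i}=\sum_{\mathbf s}h_{w(\sigma,\mathbf s)}(u)\,\xi_1^{s_1}\cdots\xi_a^{s_a}=0$$
in $G[[\xi_1,\dots,\xi_a]]$. The sum on the left is finite. Multiplying by $\prod_i(1-\xi_i)^K$ for large $K$ gives an identity of polynomials. Substituting $1-\xi_i$ for $\xi_i$ in that identity gives
$$\sum_e\lambda_{\sigma,e}\prod_i\xi_i^{K-e_i}=0.$$
The monomials are distinct, which proves the claim.

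Since $k\le2b(e)$, (F) now gives $E\alpha_{\sigma,e}=0$. The summand of $u$ adjoint to $c_{\sigma,e}\circ\alpha_{\sigma,e}$ factors through $E\alpha_{\sigma,e}$. Hence $u=0$. ∎

## 5. Proof of Theorem A

We first check that $\kappa'(f)$ exists, is unique and is reduced. Put $k=|p|\ge2$. Let $Q'\subset Q$ consist of the points with at least one coordinate at the base point, so that $Q/Q'=S^k$.

As $f$ is κ-Brunnian, $\hat f|Q'$ is nullhomotopic, and hence also based nullhomotopic. So $\kappa^b(f)$ is the pullback of a class $v\in\pi_k(C_r(M))$. This class is unique by (P).

Let $\rho_i:C_r(M)\to C_{r-1}(M)$ forget the $i$-th point. The map $\rho_i\hat f$ is independent of the $i$-th coordinate, so it factors through $\hat f|Q'$ and is null. By (P), $\rho_{i*}v=0$ for every $i$.

The map $\rho_r$ is a fibre bundle with fibre $M\setminus\{z_1,\dots,z_a\}\simeq W$ [FN]. It has a section: add a point whose last real coordinate exceeds the maximum of those of the others by 1, and whose remaining coordinates are fixed. Hence $\pi_k(W)\to\ker\rho_{r*}$ is an isomorphism, and $v$ comes from a unique $\kappa'(f)\in\pi_k(W)$.

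For $i<r$, the map $\rho_i$ acts on fibres by filling in the puncture $z_i$, which collapses the $i$-th sphere of $W$. The fibre of $C_{r-1}(M)\to C_{r-2}(M)$ also injects on $\pi_k$, by the same section argument. So $\rho_{i*}v=0$ implies $\varepsilon_{i*}\kappa'(f)=0$. Thus $\kappa'(f)\in\pi'_k(W)$.

By construction, $\kappa^b(f)=\kappa^b(g)$ if and only if $\kappa'(f)=\kappa'(g)$. Here
$$N+\min(d_1,\dots,d_a)=(r-1)(m-2)+(m-2)=r(m-2).$$
By Theorem B, $\kappa'(f)=\kappa'(g)$ if and only if $H(\kappa'(f))=H(\kappa'(g))$. This says that $\mu^{(s)}(f)=\mu^{(s)}(g)$ for all $s$. ∎

## 6. Complement: arbitrary dimensions

This section is not needed for Theorem A. It shows that the same series also gives the statements of [K3, Theorems 2.12 and 2.27] that have no dimension restriction. Here we use Hilton's full decomposition by basic products, applied to the universal cover of $W$, and Witt's formula for the number of basic products [Hi].

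**Proposition.** *Let $k\ge2$. Let $\pi''_k(W)$ be the sum of the Hilton summands whose basic products contain each colour exactly once. Then $H$ vanishes on all other summands. On $\pi''_k(W)$, it is the componentwise stable suspension followed by a monomorphism. For $n\ge2$, this monomorphism is given, for each number $s$ of zeros, by an invertible integer matrix.*

*Proof.* Let $P\in\pi_{b+1}(W)$ be a basic product, let $\theta\in\pi_k(S^{b+1})$, and let $w$ be admissible. If $P$ omits a colour, then $h_w(P\circ\theta)=0$ by (2). Assume that $P$ contains every colour.

Identity (4) holds for any two classes of positive degree. By induction, every word in $\bar h(P)$ contains each letter $j\ge1$ exactly as often as $P$ contains the colour $j$. We claim that
$$h_w(P\circ\theta)=h_w(P)\circ E^\infty\theta.\tag{7}$$

By James [J], the adjoint of $\theta$ factors through a finite stage $\mathcal J_\nu$ of the James model of $\Omega S^{b+1}$. The quotient map $(S^b)^\nu\to\mathcal J_\nu$ has a stable section, so stable classes on $\mathcal J_\nu$ can be compared on $(S^b)^\nu$.

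On $(S^b)^\nu$, the series of $\Omega P$ is $\prod_i(1+\mathrm{pr}_i^*\bar h(P))$, by Lemma 1. Terms with two nonconstant factors contain the letter $a$ at least twice. The coefficient at $w$ is therefore $\sum_i\mathrm{pr}_i^*h_w(P)$. This is also the pullback of $h_w(P)$ composed with the stable evaluation map $\Omega S^{b+1}\to S^b$. That proves (7). In particular, $h_w(P\circ\theta)=0$ if $P$ repeats a colour.

Now fix a multiset of generators with each colour occurring once and with $s$ copies of $\iota_0$, where $s=0$ if $n=1$. There are $(s+a-1)!/s!$ combs on these generators, and equally many basic products by Witt's formula. By Hilton's theorem, the basic products are a basis of a free direct summand of $\pi_{b+1}(W)$. By the proof of Lemma 3, this summand lies in the span of the combs. As the two families have the same size, they are bases of the same group.

After this change of basis, (7) shows that $H$ on $\pi''_k(W)$ is given by (6), with the $\lambda_{\sigma,e}$ obtained from the stabilized Hilton components by an invertible integer substitution. The recovery of the $\lambda_{\sigma,e}$ from (6) in §4 used no restriction on $k$, and for $n\ge2$ they are the Hopf invariants themselves. ∎
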